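# When does the annealing diffusion converge? Hajek's criterion and the sharp growth condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition on a monotone cooling schedule for the annealing diffusion in $\mathbb R^d$ to find the global minimum. For Morse potentials it is exactly Hajek's criterion for finite Markov chains. For arbitrary smooth potentials it is the extinction of explicit finite chains built from capacities. No spectral gap and no condition on derivatives at infinity is needed. For logarithmic cooling with constant $c$, we prove that the growth condition $U(x)-\frac{cd}{2}\log\log|x|\to\infty$ suffices and is sharp when $d\ge2$. This solves a problem of Fournier, Monmarché and Tardif.

## 1. Introduction

Let $U\in C^\infty(\mathbb R^d)$, with $\min U=0$ and $U(x)\to\infty$ as $|x|\to\infty$. A *schedule* is a nondecreasing, right-continuous, piecewise smooth function $\beta:[0,\infty)\to(0,\infty)$ tending to infinity. Nothing is assumed about the size of its derivative or its jumps. The annealing diffusion is
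$$dX_t=-\beta_t\nabla U(X_t)\,dt+\sqrt2\,dB_t .$$
It does not explode: this is proved for every smooth $U\geq0$ and smooth positive $\beta$ in [FT, Appendix]. Annealing *succeeds* if $U(X_t)\to0$ in probability.

The *depth* $D(x)$ is the infimum of $\max_\gamma U-U(x)$ over paths $\gamma$ from $x$ to $\{U<U(x)\}$. Put
$$c=\limsup_{t\to\infty}\frac{\log t}{\beta_t}\in[0,\infty],\qquad U_\infty=\liminf_{t\to\infty}U(X_t).$$
For $h>0$,
$$\int_0^\infty e^{-h\beta_t}dt\ \text{ is finite if } h>c\text{ and infinite if } h<c. \tag{1}$$
The second statement follows from $\int_0^te^{-h\beta_r}dr\ge te^{-h\beta_t}$.

### Previous results

On a finite state space, Hajek [Ha] proved that annealing with decreasing temperatures $T_n$ succeeds if and only if $\sum e^{-D^*/T_n}=\infty$. Here $D^*$ is the largest depth of a non-global local minimum.

For diffusions, the critical constant for logarithmic schedules was identified on compact manifolds by Holley, Kusuoka and Stroock [HKS]. For rapidly growing potentials on $\mathbb R^d$, see [CHS, Ro, HS, M1]. Miclo [M2] studied schedules that cool too fast, on compact spaces. At the critical constant, Wang and Zhu [WZ] recently proved a capacity-over-mass integral test for repeated crossings between two global wells. They assume strong confinement, prescribed capacity asymptotics and a schedule from an explicit family. To my knowledge, no necessary and sufficient condition for success was known for general monotone schedules.

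Zitt [Z] proved success for some potentials with no spectral gap. Klein and Zitt [KZ] asked which spectral quantity then determines the optimal schedule, and found resonances of the right logarithmic size. The best general result on $\mathbb R^d$ is due to Fournier and Tardif [FT]. It says that logarithmic cooling with constant $c$ succeeds if $\int e^{-\alpha U}<\infty$ for some $\alpha$ and $c>c_*$, where $c_*\ge\sup_{\{U>0\}}D$ is the constant of [HKS]. They note that their proof breaks down for slower schedules.

Fournier, Monmarché and Tardif [FMT] treated potentials with $x\cdot\nabla U\ge a/\log|x|$ at infinity, where $a>c(d-2)/2$. They left open whether $U\ge a\log\log|x|$ suffices, even with a larger constant.

### New results

We assume one of two growth conditions.

- **(G1)** $\int e^{-\alpha U}dx<\infty$ for some $\alpha>0$.
- **(G2)** For some $\bar c>0$, $\ \log t\le\bar c\beta_t+O(\log\beta_t)$ and $U(x)-\frac{\bar cd}{2}\log\log|x|\to+\infty$.

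In particular, (G2) holds if $c<\infty$ and $\liminf U(x)/\log\log|x|>cd/2$.

**Theorem 1 (Hajek's criterion).** *Assume (G1) or (G2). Let $U$ be a Morse function with at least one non-global local minimum. Annealing succeeds if and only if*
$$\int_0^\infty\beta_te^{-\beta_tD(x)}dt=\infty\quad\text{for every non-global local minimum }x.$$

Ties between critical values are allowed, and so are infinitely many wells. Under (G1), for the usual form $dY=-\nabla U(Y)\,dr+\sqrt{2T_r}\,dB$, the criterion reads $\int e^{-D(x)/T_r}dr=\infty$ (see Section 5). In particular the critical schedule $T_r=D^*/\log r$ succeeds.

To state the general theorem, write
$$m_b=e^{-bU}dx,\qquad \mathcal E_b(f,g)=\int\nabla f\cdot\nabla g\,dm_b,\qquad L_b=\Delta-b\nabla U\cdot\nabla .$$

Let $0<c<\infty$. A *well of level $u$* is a component $W$ of $\{U<u+c\}$ with $\min_WU=u$. A point is a lowest point of a well exactly when its depth is at least $c$. Distinct wells are disjoint. Wells of bounded level lie in a bounded set and contain balls of a fixed radius, so there are finitely many of them.

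Given $u>0$, choose $\delta\in(0,u)$ so that $[u-\delta,u+\delta]$ contains no level except possibly $u$, and so that $u-\delta$ and $u+c+\delta$ are regular values of $U$. Put
$$G=\{u-\delta<U<u+c+\delta\}.$$
Let $W_1,\dots,W_k$ be the wells of level $u$, and choose closed balls $K_j\subset W_j$. Let $h_i$ be $L_b$-harmonic in $G\setminus\bigcup K_j$, equal to $\delta_{ij}$ on $K_j$, and zero outside $G$. Set
$$\mathcal C_{ij}(b)=\mathcal E_b(h_i,h_j),\qquad M_i(b)=m_b(W_i).$$

The *chain of level $u$* jumps from $i$ to $j$ at rate $-\mathcal C_{ij}/M_i$ and is killed at rate $\sum_j\mathcal C_{ij}/M_i$, with $b=\beta_t$. These rates are nonnegative by the maximum principle. The chain *survives* if, from some starting time and state, it has a positive probability of never being killed.

**Theorem 2 (all smooth potentials).** *Assume (G1) or (G2). Then $U_\infty<\infty$ almost surely and $U(X_t)\to U_\infty$ in probability. Moreover:*

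*(a) If $c=\infty$, annealing succeeds.*

*(b) If $D(x)>c$ for some $x$ with $U(x)>0$, annealing fails.*

*(c) If $0<c<\infty$, then $U_\infty$ is almost surely a level. For a level $u>0$, we have $P(U_\infty=u)>0$ if and only if the chain of level $u$ survives. Thus annealing succeeds if and only if no chain of positive level survives.*

*(d) If only one well has level $u$, its chain survives if and only if $\int_0^\infty\lambda_G(\beta_t)\,dt<\infty$. Here $\lambda_G(b)$ is the first Dirichlet eigenvalue of $-L_b$ in $G$.*

Success is left undecided only when $c=0$ and $D\equiv0$ on $\{U>0\}$.

These theorems answer the question of [KZ]. Their resonances agree, up to negligible errors, with Dirichlet eigenvalues in a large ball. For Morse potentials in their class, the Eyring–Kramers law [BGK, HN] then gives $\operatorname{Re}\mu_1(b)\asymp be^{-bD^*}$ for the first nonzero resonance of $-L_b$. Theorem 1 says that annealing succeeds exactly when $\int\operatorname{Re}\mu_1(\beta_t)\,dt=\infty$. This interpretation is not used in the proofs.

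**Theorem 3 (the growth conditions are sharp).**

*(a) Let $d\ge2$, $c>0$ and $R\in\mathbb R$. Let $\beta$ be a smooth, strictly increasing schedule with $c\beta_t=\log t+O(1)$. There is a potential $U$ such that:*

- *$U(x)\ge\frac{cd}2\log\log|x|+R$ for large $|x|$;*
- *every point is joined to a global minimum at the origin by a path along which $U$ is nonincreasing, so $c_*=0$;*
- *$P(|X_t|\to\infty)>0$.*

*(b) If (G1) fails, then below any given schedule there is one for which annealing fails.*

So the constant in the problem of [FMT] is $cd/2$, not $c(d-2)/2$.

The main idea is to use Jarzynski's identity [J] path by path. It shows that the average of $U(X_t)$ with respect to $d\beta_t$ is almost nonincreasing. This gives a Gibbs upper bound on the law of $X_t$ for every schedule, without any mixing estimate.

**Conventions.** We write $\|\cdot\|_b$ for the norm of $L^2(m_b)$, and $\mathcal E_b(g)=\mathcal E_b(g,g)$. The law of the process started from $x$ at time $s$ is $P_{s,x}$. By Girsanov's theorem, the law of $X_t$ is equivalent to Lebesgue measure for $t>s$. Hence whether a tail event is null does not depend on $(s,x)$. To show that it is null, it suffices to consider *regular starts*: bounded, compactly supported initial densities, at a time as late as we wish.

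## 2. A pathwise second law

For a process started at time $s$, and for $b\ge\beta_s$, put
$$t(b)=\inf\{t\ge s:\beta_t\ge b\},\qquad w(b)=\int_{\beta_s}^bU(X_{t(r)})\,dr .$$
A pair $(t,b)$ with $t\ge s$ and $b\ge\beta_s$ is *admissible* if $\beta_{t-}\le b\le\beta_t$. Both $(t,\beta_t)$ and $(t(b),b)$ are admissible.

**Lemma 4.** *Let $\tau$ be the exit time from an open set $O$. Let $X_s$ have the sub-probability law $fm_{\beta_s}$, with $f$ bounded. For admissible $(t,b)$, the measure $E[e^{-w(b)};X_t\in\cdot\,,\,t<\tau]$ has a density $F$ with respect to $m_b$, and:*

*(i) $\|F\|_\infty\le\|f\|_\infty$.*

*(ii) $\|e^\psi F\|_b\le e^{\kappa^2(t-s)}\|e^\psi f\|_{\beta_s}$ if $\psi$ is $\kappa$-Lipschitz.*

*(iii) Suppose $\|g\|_r^2\le\lambda^{-1}\mathcal E_r(g)+\eta\|g\|_\infty^2$ for all $r\in[\beta_s,b]$ and all bounded $g\in H^1_0(O)$. Then*
$$\|F\|_b^2\le e^{-2\lambda(t-s)}\|f\|_{\beta_s}^2+\eta\|f\|_\infty^2 .$$

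*Proof.* By exhaustion we may take $O$ bounded. First let $\beta$ be a step function. At a jump from $r$ to $r'$, the weighted law and the reference measure are both multiplied by $e^{-(r'-r)U}\le1$. The density is unchanged and its weighted $L^2$ norms decrease.

Between jumps the density evolves by the symmetric sub-Markov Dirichlet semigroup of $L_r$. This gives (i), which is Jarzynski's identity with killing. Part (ii) follows from the Gaffney–Davies computation
$$\tfrac12\tfrac d{dt}\|e^\psi F\|_r^2=-\mathcal E_r(e^\psi F)+\big\||\nabla\psi|e^\psi F\big\|_r^2 .$$
Part (iii) follows, as in [RW], from $\frac d{dt}\|F\|_r^2\le-2\lambda(\|F\|_r^2-\eta\|f\|^2_\infty)$.

In general, put $b_j=\beta_s+j(b-\beta_s)/n$ for $0\le j\le n$. Use the step schedule that jumps to $b_j$ at time $t(b_j)$. As $n\to\infty$, it converges uniformly to $\beta$ on $[s,t)$. With the same Brownian motion, the solutions converge uniformly on $[s,t]$, almost surely. Their values of $w(b)$ are Riemann sums, and converge too. Each of (i)–(iii) is equivalent, by duality, to an upper bound on $E[e^{-w(b)}\varphi(X_t);t<\tau]$ for all $0\le\varphi\in C_c$. These bounds pass to the limit by Fatou's lemma. ∎

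The next lemma is a pathwise counterpart of the entropy estimate of [FT].

**Lemma 5.** *Suppose $Z=\int_Oe^{-\alpha U}dx<\infty$ and $0\le\alpha<\beta_s$. Suppose the law of $X_s$ is at most $e^{\beta_sv}m_{\beta_s}$. Put $\bar w(b)=\beta_sv+w(b)$ and $A(b)=\bar w(b)/(b-\alpha)$. Then*
$$E\sup_{b:\,t(b)<\tau}\big(A(b)-A(\beta_s)\big)_+\le\frac Z{\beta_s-\alpha}.$$

*Proof.* Let $Y(b)=\mathbf 1_{t(b)<\tau}\big((b-\alpha)U(X_{t(b)})-\bar w(b)\big)_+$. Since $y_+\le e^y$, Lemma 4(i) gives
$$EY(b)\le\int_Oe^{(b-\alpha)U}dm_b=Z .$$
While $t(b)<\tau$ we have $A'(b)\le Y(b)/(b-\alpha)^2$ almost everywhere. Integrate in $b$. ∎

We need a simple short-time fact. Fix a compact set of starting points $x$, and $\rho>0$. For any sufficiently small $\kappa>0$, define $s'$ by $\int_s^{s'}\beta_t\,dt=\kappa$. Then, uniformly in $x$,
$$P_{s,x}\Big(\sup_{[s,s']}|X_t-x|\ge\rho\Big)\to0\qquad(s\to\infty). \tag{2}$$
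Indeed, the drift contributes at most $C\kappa<\rho/2$ before the exit from the ball, and $s'-s\le\kappa/\beta_s\to0$.

**Proposition 6 (Gibbs bound).** *Let $O$ be open, with $\int_Oe^{-\alpha U}<\infty$ for some $\alpha\geq0$. Fix $v\ge0$ and $\varepsilon,\rho>0$, and define $s'$ as above with $\kappa$ small enough. Let $\tau=\inf\{t\ge s':X_t\notin O\}$. For large $s$ and $U(x)\le v$, there is a stopping time $\theta\in[s',\tau]$ such that $P_{s,x}(\theta<\tau)\to0$ as $s\to\infty$, uniformly in $x$, and*
$$P_{s,x}(t<\theta,\ X_t\in dy)\le e^{-b(U(y)-v-\varepsilon)}dy \tag{3}$$
*for all admissible $(t,b)$ with $t\ge s'$ and $b\ge\beta_{s'}$.*

*Proof.* Decrease $\rho$ so that $U\le v+\varepsilon/6$ within distance $\rho$ of $\{U\le v\}$. Put $b'=\beta_{s'}$.

Stop $X$ at time $s'$ or on leaving the ball of radius $\rho$ about $x$. Its Girsanov density with respect to the driftless process is $\exp(N+\frac12\langle N\rangle)$, where $N$ is a $P_{s,x}$-martingale with $\langle N\rangle\le C\kappa b'$. Let $\Omega$ be the event that $X$ stays in the ball until $s'$ and that this density is at most $e^{\varepsilon b'/6}$. For small $\kappa$, Chebyshev's inequality and (2) give $P_{s,x}(\Omega)\to1$.

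Since $s'-s\ge\kappa/b'$, the driftless transition density is at most $Cb'^{d/2}\le e^{\varepsilon b'/6}$. Hence
$$P_{s,x}(\Omega,\ X_{s'}\in\cdot)\le e^{b'(v+\varepsilon/2)}m_{b'} .$$
Apply Lemma 5 to this law from time $s'$. For large $s$ we have $A(b')\le v+3\varepsilon/4$. Set $\theta=s'$ off $\Omega$, and on $\Omega$ set
$$\theta=\tau\wedge\inf\{t\ge s':A(b)>v+\varepsilon\text{ for some }b\in[b',\beta_t]\}.$$
Lemma 5 gives $P_{s,x}(\theta<\tau)\to0$. On $\{t<\theta\}$ we have $\bar w(b)\le b(v+\varepsilon)$, so Lemma 4(i) gives (3). ∎

**Proposition 7.** *Assume $c<\infty$ or (G1). Fix $v\geq0$ and $\varepsilon>0$. As $s\to\infty$, uniformly over $U(x)\le v$,*
$$P_{s,x}\Big(\sup_{t\ge s}U(X_t)>v+c+\varepsilon\Big)\to0, \tag{4}$$
$$\limsup_{t\to\infty}P_{s,x}\big(U(X_t)>v+\varepsilon\big)\to0. \tag{5}$$
*Consequently $\limsup U(X_t)\le U_\infty+c$ almost surely, and $U(X_t)\to U_\infty$ in probability in $[0,\infty]$.*

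*Proof.* For (4) we may assume $c<\infty$. Let $O=\{U<v+c+2\varepsilon\}$. Choose $\rho$ so that $U$ varies by less than $\varepsilon/2$ on balls of radius $\rho$ centred in $O$. Apply Proposition 6 with $\varepsilon/4$, taking $\kappa$ so small that (2) holds on $\bar O$. Put
$$I(\sigma)=\int_{s'}^\sigma\mathbf 1\{U(X_t)>v+c+\varepsilon/2\}\,\beta_t\,dt .$$
By (3) and (1),
$$EI(\theta)\le|O|\int_s^\infty\beta_te^{-(c+\varepsilon/4)\beta_t}dt\to0 .$$
So $I(\tau)\to0$ in probability. By (2), the value $v+c+\varepsilon$ is reached before $s'$ with probability tending to zero. If it is first reached later, (2) and the strong Markov property give $I(\tau)\ge\kappa$ with conditional probability tending to one. This proves (4).

For (5), use the same $O$ if $c<\infty$, and $O=\mathbb R^d$ otherwise. In both cases $P_{s,x}(\theta<\infty)\to0$. By (3),
$$P_{s,x}\big(t<\theta,\ U(X_t)>v+\varepsilon\big)\le\int_{O\cap\{U>v+\varepsilon\}}e^{-\beta_t(U-v-\varepsilon/4)}dy,$$
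which tends to zero as $t\to\infty$.

Finally, apply (4) and (5) at the first time after $s$ at which $U(X_t)\le v$. This time is finite on $\{U_\infty<v\}$. Letting $s\to\infty$ gives
$$P\big(U_\infty<v,\ \limsup U(X_t)>v+c+\varepsilon\big)=0,\qquad P\big(U_\infty<v,\ U(X_t)>v+\varepsilon\big)\to0 .$$
As $v$ and $\varepsilon$ are arbitrary, the last two assertions follow. ∎

**Proof of Theorem 2(b).** Let $D(x)>c+2\varepsilon$. Start at a late time in a ball about $x$ on which $U\le U(x)+\varepsilon$. By (4), with positive probability the path stays in $\{U\le U(x)+c+2\varepsilon\}$ forever. It then never enters $\{U<U(x)\}$. ∎

## 3. No escape to infinity, and very slow cooling

By Proposition 7, the first sentence of Theorem 2 follows once we prove $U_\infty<\infty$. We use regular starts.

**Under (G1).** Lemma 5 with $O=\mathbb R^d$ gives
$$\sup_b w(b)/b<\infty\quad\text{almost surely}. \tag{6}$$
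Since $w'(b)=U(X_{t(b)})$, this implies $U_\infty<\infty$.

**Under (G2).** Take $s\ge1$ with $\beta_s\ge e$. Put $a=\bar cd/2$, and write
$$t=t(b),\qquad \ell=\log(e+|X_t|),\qquad A=w(b)/b .$$
By (G2), $\log t\le\bar cb+C\log b$. Lemma 4(i) gives
$$E\exp(bw'-w-d\ell-2\log\ell)\le C\int\frac{dx}{(e+|x|)^d\log^2(e+|x|)}<\infty .$$
Lemma 4(ii) with $\psi=2|x|/\sqrt t$, followed by Cauchy–Schwarz, gives
$$E\exp\big(|X_t|/\sqrt t-w-\tfrac d4\log t\big)\le C .$$
Let $Y(b)$ be the sum of the positive parts of these two exponents. Then $EY(b)\le C$, so $\int^\infty Yb^{-2}db<\infty$ almost surely.

Fix such a path; from now on constants may depend on it. The definition of $Y$ gives
$$b^2A'\le d\ell+2\log\ell+Y, \tag{7}$$
$$\ell\le\tfrac12\bar cb+C\log b+\log(1+A)+\log(1+Y). \tag{8}$$
Therefore
$$b^2A'\le ab+C\big(\log b+\log(1+A)+Y\big). \tag{9}$$
Dividing by $b^2(1+A)$ and integrating gives $\log(1+A)=O(\log b)$. Inserting this in (9) gives $A\le a\log b+O(1)$. Thus
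$$z:=e^{-A/a}\ge\kappa/b\quad\text{for some }\kappa>0 .$$

Suppose $U_\infty=\infty$. Then $w'-a\log\ell\to+\infty$ by (G2).

- Where $Y\le b$, (9) gives $w'=A+bA'\le A+O(1)$, and hence $\ell=o(1/z)$.
- Where $Y>b$, (8) gives $\ell=O(Y)$.

So (7) yields $b^2A'\le o(1/z)+O(Y)$, that is,
$$z'\ge-o(b^{-2})-CYb^{-2}z .$$
The function $\Gamma(b)=\exp\big(C\int_{\beta_s}^bYr^{-2}dr\big)$ is bounded and at least $1$, and $(z\Gamma)'\ge-o(b^{-2})$. For a fixed large $b$, integration gives
$$\inf_{[b,\infty)}z\Gamma\ge\kappa/b-o(1/b)>0 .$$
Hence $A$ is bounded, which contradicts $w'\to\infty$. ∎

**Proof of Theorem 2(a).** Since $c=\infty$, (G2) fails, so (G1) holds. The intervals $I_n=\{t:n\le\beta_t<n+1\}$ satisfy $n^{-1}\log|I_n|\to\infty$ along a subsequence. Let $s_n$ be the left endpoint of $I_n$ and $t_n$ its midpoint.

Fix $\delta,R>0$, and let $O=\{U>\delta\}$. Every $g\in H^1_0(O)$ vanishes on a fixed small ball. The ordinary Poincaré inequality, on a large ball containing $\{U\le2R+2\}$, gives a constant $h$ such that
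$$\|g\|_r^2\le Ce^{hn}\mathcal E_r(g)+Ce^{-(2R+2)n}\|g\|_\infty^2\qquad(n\le r\le n+1).$$
Use Lemma 4(i) without killing up to time $s_n$, and then Lemma 4(iii) on $[s_n,t_n]$. With Cauchy–Schwarz we obtain
$$P\big(w(\beta_{t_n})\le Rn,\ X\in O\text{ on }[s_n,t_n]\big)\le Ce^{Rn}\Big(\exp\big(-|I_n|e^{-hn}/C\big)+e^{-(R+1)n}\Big).$$
This tends to zero along the subsequence. Thus $P(\sup_b w(b)/b<R,\ U_\infty>\delta)=0$. By (6), $U_\infty=0$ almost surely. ∎

## 4. Reduction to the finite chain

Let $0<c<\infty$ and $u>0$. Take $G,W_j,K_j$ as in the introduction, allowing $k=0$.

In this section we multiply $m_b$ and $\mathcal E_b$ by $e^{bu}$, which does not change the rates. We drop the index $b$ and take $b$ large. The constant $\gamma\in(0,c)$ may decrease from line to line.

Choose $\chi_j\in C_c^\infty(W_j)$ with $0\le\chi_j\le1$, equal to $1$ on $K_j$ and on $W_j\cap\{U\le u+c/2\}$. Put
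$$\hat M_j=\int\chi_j\,dm,\qquad\langle g\rangle_j=\hat M_j^{-1}\int g\chi_j\,dm .$$
Then $b^{-d}/C\le\hat M_j\le M_j\le C$ and $M_j-\hat M_j\le Ce^{-cb/2}$. Let $\bar g_j$ be the Lebesgue mean of $g$ on $K_j$.

**Lemma 8.** *For $g\in H_0^1(G)$,*
$$|\langle g\rangle_j-\bar g_j|^2\le Ce^{(c-\gamma)b}\mathcal E(g), \tag{10}$$
$$\Big\|g-\sum_j\langle g\rangle_j\chi_j\Big\|^2\le Ce^{(c-\gamma)b}\mathcal E(g)+Ce^{-\gamma b}\sum_j\langle g\rangle_j^2 . \tag{11}$$

*Proof.* We use a path argument in the manner of [HKS]. Extend $g$ by zero. Let $V_x$ be the component of $\{U<U(x)+c\}$ containing $x$, and let $Q\subset V_x$ be a closed ball.

Choose a smooth connected open set $O\Subset V_x$ containing $x$ and $Q$. Then $U\le U(x)+c-2\gamma$ on $O$ for some $\gamma>0$. On the neighbourhood $N_x=O\cap\{|U-U(x)|<\gamma\}$, the unweighted Poincaré inequality in $O$ gives
$$\int_{N_x}|g-\bar g_Q|^2dm\le Ce^{(c-\gamma)b}\mathcal E(g), \tag{12}$$
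where $\bar g_Q$ is the Lebesgue mean on $Q$.

If $x\in\overline{W_j}$, then $W_j\subset V_x$, and we take $Q=K_j$. By compactness,
$$\int_{W_j}|g-\bar g_j|^2dm\le Ce^{(c-\gamma)b}\mathcal E(g). \tag{13}$$
This implies (10).

Now let $x\in\bar G\setminus\bigcup W_j$. The set $V_x$ contains a well of level $u'=\min_{V_x}U$. There are three cases.

- If $u'<u-\delta$, this well meets $\{U<u-\delta\}$.
- If $u'>u+\delta$, it meets $\{U>u+c+\delta\}$, because $U=u'+c$ on its boundary.
- If $u'=u$, it is some $W_j$. Then $U(x)>u$, since otherwise $V_x=W_j$.

In the first two cases take $Q$ outside $G$, so that $\bar g_Q=0$. In the third take $Q=K_j$; for small $\gamma$ we have $m(N_x)\le Ce^{-\gamma b}$. By (12) and compactness,
$$\int_{G\setminus\bigcup W_j}g^2dm\le Ce^{(c-\gamma)b}\mathcal E(g)+Ce^{-\gamma b}\sum_j\bar g_j^{\,2}.$$
Together with (13), (10) and $\|\mathbf 1_{W_j}-\chi_j\|^2\le Ce^{-cb/2}$, this proves (11). ∎

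In particular, $\|g\|^2\le Ce^{(c-\gamma)b}\mathcal E(g)$ for $g\in H^1_0(G\setminus\bigcup K_j)$. By Lemma 4(iii), from a regular start the probability of staying in $G\setminus\bigcup K_j$ during $[s,t]$ is at most
$$C\exp\big(C\beta_t-(t-s)e^{-(c-\gamma)\beta_t}/C\big).$$
By the definition of $c$, this tends to zero along a sequence of times. Hence, almost surely,
$$X_t\notin G\setminus\textstyle\bigcup K_j\quad\text{at arbitrarily late times.} \tag{14}$$

By Proposition 7, on $\{|U_\infty-u|<\delta\}$ the path eventually stays in $G$. If $u$ is not a level, then $k=0$, and (14) shows that this event is null. Countably many such intervals cover the complement of the set of levels. So $U_\infty$ is almost surely a level.

Assume now $k\ge1$. We use test functions that solve Poisson equations, as [ET, RS] do at fixed temperature.

**Lemma 9.** *There are functions $\phi_i(b,x)$, smooth for $x\in\bar G$ and zero on $\partial G$, with $-L_b\phi_i=\sum_jq_{ij}(b)\chi_j$ and the following properties.*

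*(a) $|\mathcal C_{ij}|/M_j\le Cb^{d+2}e^{-cb}$ and $|q_{ij}-\mathcal C_{ij}/M_j|\le Ce^{-(c+\gamma)b}$.*

*(b) $\|\phi_i-\chi_i\|+\|\partial_b\phi_i\|\le Ce^{-\gamma b}$.*

*(c) $|\phi_i-\delta_{ij}|\le Ce^{-\gamma b}$ on $\operatorname{supp}\chi_j$, and $-Ce^{-\gamma b}\le\phi_i\le1+Ce^{-\gamma b}$ on $G$.*

*Proof.* Let $\phi_i$ minimise $\mathcal E$ on $H^1_0(G)$ subject to $\langle\phi_i\rangle_j=\delta_{ij}$ for all $j$. With $\hat{\mathcal C}_{ij}=\mathcal E(\phi_i,\phi_j)$, the Euler–Lagrange equation is
$$\mathcal E(\phi_i,g)=\sum_j\hat{\mathcal C}_{ij}\langle g\rangle_j,\qquad g\in H^1_0(G). \tag{15}$$
So $q_{ij}=\hat{\mathcal C}_{ij}/\hat M_j$. The $\phi_i$ are linear combinations of the Dirichlet solutions $(-L_b)^{-1}\chi_j/\hat M_j$, with coefficients given by the inverse of their Gram matrix for $\mathcal E$. They are therefore smooth in $(b,x)$.

*Energy.* The function $\mathbf 1_{W_i}\min(1,b(u+c-U))$ is a competitor for both $\phi_i$ and $h_i$. Hence
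$$|\hat{\mathcal C}_{ij}|+|\mathcal C_{ij}|\le Cb^2e^{-cb}. \tag{16}$$
This gives the first bound in (a). With (11) it gives the bound on $\|\phi_i-\chi_i\|$.

*Uniform bounds.* Take a smooth connected open set $O_j\Subset W_j$ containing $\operatorname{supp}\chi_j$. By (16), $\int_{O_j}|\nabla\phi_i|^2dx\le Ce^{-\gamma b}$. So $\phi_i$ is exponentially close to a constant $a$ in $L^2(O_j,dx)$.

On a ball of radius $1/b$, the rescaled operator has bounded drift. The local maximum estimate [GT, Theorem 8.17] therefore gives
$$\sup_{\operatorname{supp}\chi_j}|\phi_i-a|\le Cb^{d/2}\|\phi_i-a\|_{L^2(O_j,dx)}+Cb^{-2}\|L_b\phi_i\|_\infty\le Ce^{-\gamma b}.$$
The constraint $\langle\phi_i\rangle_j=\delta_{ij}$ lets us replace $a$ by $\delta_{ij}$. The maximum principle outside these supports gives the rest of (c).

*Comparison of the matrices.* By (10) and (16), $\langle h_i\rangle_l=\delta_{il}+O(e^{-\gamma b})$. So (15) gives
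$$\mathcal E(h_i,\phi_j)=\hat{\mathcal C}_{ij}+O(e^{-(c+\gamma)b}).$$
Green's formula also gives $\mathcal E(h_i,\phi_j)=\sum_l\int_{\partial K_l}\phi_j\,d\nu_{il}$, where $\nu_{il}$ is the flux of $h_i$ through $\partial K_l$. This measure has constant sign because $0\le h_i\le1$, and its total mass is $\mathcal C_{il}$. By (c), the sum equals $\mathcal C_{ij}+O(e^{-(c+\gamma)b})$. This proves (a).

*The derivative.* Differentiating the constraints and using (c) gives
$$a_j:=\langle\partial_b\phi_i\rangle_j=\big\langle(U-u)(\phi_i-\delta_{ij})\big\rangle_j=O(e^{-\gamma b}).$$
Let $g=\partial_b\phi_i-\sum_ja_j\phi_j$. All the means $\langle g\rangle_j$ vanish. So $\mathcal E(\phi_j,g)=0$ by (15), and $\|g\|^2\le Ce^{(c-\gamma)b}\mathcal E(g)$ by (11). Differentiate (15) in $b$, holding this test function fixed:
$$\mathcal E(g)=\int(U-u)\nabla\phi_i\cdot\nabla g\,dm-\sum_j\hat{\mathcal C}_{ij}\langle(U-u)g\rangle_j\le Cbe^{-cb/2}\,\mathcal E(g)^{1/2}.$$
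Thus $\|g\|\le Cbe^{-\gamma b/2}$. Since $\|\phi_j\|\le C$, (b) follows. ∎

**Proof of Theorem 2(c).** Fix $\gamma$ as in Lemma 9, and $\varepsilon<\min(\gamma,\delta)/4$. Choose a lowest point $x_j$ in each $W_j$, and $\rho$ such that $U\le u+\varepsilon$ within distance $2\rho$ of these points.

Start from $(s,x)$ with $U(x)\le u+\varepsilon$. Apply Proposition 6 with $O=G$ and $v=u+\varepsilon$. By (3) and Cauchy–Schwarz, for admissible $(t,b)$,
$$E\big[|g(X_t)|;\ t<\theta\big]\le e^{\varepsilon b}\|g\|. \tag{17}$$

Let $\pi:[s',\infty)\to[0,1]^k$ be Lipschitz, with $|\dot\pi|\le C\beta_t^{d+2}e^{-c\beta_t}$. Put
$$N_t=\mathbf 1_{t<\theta}\sum_i\pi_i(t)\,\phi_i(\beta_t,X_t).$$
We claim that for every bounded stopping time $\sigma\ge s'$,
$$EN_\sigma=EN_{s'}+E\int_{s'}^{\sigma\wedge\theta}\sum_j\Big(\dot\pi_j-\frac{(\mathcal C\pi)_j}{M_j}\Big)\chi_j(X_t)\,dt+o(1). \tag{18}$$
Here and below, $o(1)\to0$ as $s\to\infty$, uniformly in $x$, $\pi$ and $\sigma$.

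Indeed, Itô's formula gives (18) with four error terms.

1. Replacing $\dot\pi_j\phi_j$ by $\dot\pi_j\chi_j$ costs at most $C\int_s^\infty\beta_t^{d+2}e^{-(c+\gamma-\varepsilon)\beta_t}dt$, by (17) and Lemma 9(b).
2. Replacing $q_{ij}$ by $\mathcal C_{ij}/M_j$ costs at most $C\int_s^\infty e^{-(c+\gamma)\beta_t}dt$.
3. The variation of $\beta$, including its jumps, contributes at most
$$\sum_i\int_{\beta_{s'}}^\infty E\big[|\partial_b\phi_i(b,X_{t(b)})|;\ t(b)<\theta\big]db\le C\int_{\beta_s}^\infty e^{-(\gamma-\varepsilon)b}db .$$
4. The jump of $N$ at $\theta$ is bounded. It vanishes when $\theta=\tau$, because $\phi_i=0$ on $\partial G$.

All four are $o(1)$, by (1) and Proposition 6.

*Suppose the chain survives.* Let $\pi_i(t)$ be the probability that it is never killed, starting from $(t,i)$. This solves the backward equation $\dot\pi_j=(\mathcal C\pi)_j/M_j$. By the Markov property $\max_i\pi_i(t)$ is nondecreasing, so it is eventually at least some $p>0$.

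Choose $i$ with $\pi_i(s')\ge p$, and any $x$ within distance $\rho$ of $x_i$. By (2) and Lemma 9(c), $EN_{s'}\ge p-o(1)$. Since $N_t\le2k\mathbf 1_{t<\theta}$, (18) gives
$$P_{s,x}(\tau=\infty)\ge p/(2k)-o(1).$$
On $\{\tau=\infty\}$ we have $U_\infty\ge u-\delta$. By (5), $U_\infty\le u+2\varepsilon$ with probability $1-o(1)$. The only level in this range is $u$. Hence $P(U_\infty=u)>0$.

*Suppose the chain does not survive.* Fix $t_*>s'$. For $t\le t_*$, let $\pi_i(t)$ be the probability that the chain started from $(t,i)$ is alive at time $t_*$. For $t\ge t_*$ put $\pi_i(t)=1$. The integrand in (18) is zero before $t_*$ and nonpositive afterwards.

Let $\sigma$ be the first time $t\ge t_*$ with $X_t\notin G\setminus\bigcup K_j$. It is finite by (14). On $\{\theta=\infty\}$ the point $X_\sigma$ lies in some $K_j$, so $N_\sigma\ge1-o(1)$. In all cases $N_\sigma\ge-o(1)$. By (18) and bounded convergence,
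$$P_{s,x}(\tau=\infty)\le2\sum_i\pi_i(s')+o(1).$$
Letting $t_*\to\infty$ gives $P_{s,x}(\tau=\infty)=o(1)$.

Apply this at the first time after $s$ at which $U(X_t)\le u+\varepsilon$. We get
$$P\big(U_\infty=u,\ X_t\in G\text{ for all }t\ge s\big)=o(1).$$
By Proposition 7 the left side increases to $P(U_\infty=u)$, which is therefore zero. ∎

**Proof of Theorem 2(d).** Let $k=1$. Testing with $\phi_1$ gives $\lambda_G\le Cq_{11}$. Conversely, write $g=\langle g\rangle_1\phi_1+r$. By (15), $\mathcal E(g)=\langle g\rangle_1^2\hat{\mathcal C}_{11}+\mathcal E(r)$. Then (11) and (16) give
$$\|g\|^2\le C\big(q_{11}^{-1}+e^{(c-\gamma)b}\big)\mathcal E(g)\le Cq_{11}^{-1}\mathcal E(g).$$
So $\lambda_G\asymp q_{11}$. By Lemma 9(a) and (1), $q_{11}$ differs from the killing rate by a function that is integrable along the schedule. ∎

## 5. Morse potentials: proof of Theorem 1

Every non-global local minimum has depth in $(0,\infty)$. If one has depth greater than $c$, its integral converges by (1), and annealing fails by Theorem 2(b). This covers $c=0$. If $c=\infty$, all the integrals diverge and annealing succeeds.

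So assume that $0<c<\infty$ and that all these depths are at most $c$. Minima of depth less than $c$ have divergent integrals and are not lowest points of wells. By Theorem 2(c), it remains to show that the chain of a level $u>0$ survives exactly when $\int\beta_te^{-c\beta_t}dt<\infty$.

Keep the normalisation of Section 4, and put $\bar u=u+c$. We first prove that, as quadratic forms,
$$\mathcal C(b)\asymp b^{1-d/2}e^{-cb}\,\mathrm{Id}. \tag{19}$$
This is the order of magnitude found in [BEGK]. We give a proof that allows ties. By the Morse lemma, the closures of two components of $\{U<\bar u\}$ can meet only at saddles of index one. Near such a saddle, $U=\bar u-y_1^2+|y'|^2$ in suitable coordinates.

*Upper bound.* Choose a smooth function $\psi$ equal to $y_1$ near each saddle where $W_i$ touches another component, with $W_i$ on the side $y_1>0$. By a partition of unity we can make $\psi$ positive on the rest of $\overline{W_i}$ and negative on $\{U\le\bar u\}\setminus\overline{W_i}$.

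Let $\zeta$ be a cutoff equal to $1$ below $\bar u+\delta/2$ and to $0$ above $\bar u+\delta$. Then $\zeta(U)\min(1,\sqrt b\,\psi_+)$ is a competitor for $h_i$. Away from the saddles, its gradient is supported where $U\ge\bar u+\eta$, for some fixed $\eta>0$. Near each saddle its energy is at most
$$Cbe^{-cb}\int_{0<y_1<b^{-1/2}}e^{-b|y'|^2}dy\le Cb^{1-d/2}e^{-cb}.$$

*Lower bound.* The lowest points of $W_i$ have depth $c$. So for every $\eta>0$, $W_i$ is connected inside $\{U<\bar u+\eta\}$ to one of the finitely many wells of level below $u-\delta$. Letting $\eta\to0$, it is connected to one of them inside $\{U\le\bar u\}$.

Hence there is a polygonal path $\Gamma$ from the centre of $K_i$ to $\{U<u-\delta\}$ on which $U<\bar u$, except at finitely many saddles. We let it cross each saddle along the negative eigenvector of the Hessian. Taylor's formula gives, for $|y|\le b^{-1/2}$,
$$\int_{\Gamma+y}e^{b(U-u)}\le Cb^{-1/2}e^{cb}.$$

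For $h=\sum a_jh_j$, the increment of $h$ along $\Gamma+y$ is $-a_i$. By Cauchy–Schwarz,
$$a_i^2\le Cb^{-1/2}e^{cb}\int_{\Gamma+y}|\nabla h|^2e^{-b(U-u)} .$$
Integrate over $|y|\le b^{-1/2}$. The length of $\Gamma$ in any ball of radius $b^{-1/2}$ is $O(b^{-1/2})$, so $b^{-d/2}a_i^2\le Cb^{-1}e^{cb}\mathcal E(h)$. This proves (19).

*The chain.* By Laplace's method, $\tilde M_i(b)=b^{d/2}M_i(b)$ has a positive limit, and
$$\partial_b\log\tilde M_i=\frac d{2b}-\frac1{M_i}\int_{W_i}(U-u)\,dm=O(b^{-3/2}).$$
The total rate of leaving state $i$ is $\mathcal C_{ii}/M_i\le Cbe^{-cb}$. So the chain survives if $\int\beta_te^{-c\beta_t}dt<\infty$.

Conversely, its law satisfies $\dot p_i=-\sum_j\mathcal C_{ij}p_j/M_j$. Let $\Phi(t)=\sum_ip_i(t)^2/\tilde M_i(\beta_t)$. By (19), the evolution of $p$ decreases $\log\Phi$ at rate at least $\beta_te^{-c\beta_t}/C$. The variation of the $\tilde M_i$ adds at most $C\int^\infty b^{-3/2}db<\infty$ to $\log\Phi$. If the integral diverges, then $\Phi\to0$ and the chain does not survive. ∎

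**The temperature form.** Let $T_r\downarrow0$ be positive, right-continuous and piecewise smooth. If $\int T=\infty$, the time change $t=\int_0^rT$, $\beta_t=1/T_r$ turns $Y$ into $X$, and $\beta_t\,dt=dr$.

If $\int T<\infty$, then $\int e^{-D/T}<\infty$, and annealing fails too. Indeed, start at a late time $r_0$ close to a non-global local minimum, and stop on leaving a small ball. By Itô's formula, the mean of $U(Y)$ increases by at most $C\int_{r_0}^\infty T$. So the path stays in the ball forever with positive probability.

## 6. Sharpness: proof of Theorem 3

For (b), fix an inverse temperature $b$. Since $m_b$ is infinite, $L_b$ has no kernel in $L^2(m_b)$, and its semigroup tends strongly to zero. So at constant temperature $P(U(X_t)\le1)\to0$. A step schedule whose steps are long enough lies below the given schedule and fails.

For (a), we insert thin high walls that are transparent until a chosen temperature and opaque afterwards. They close behind the process as it moves outward. Write $P^V$ for the law with potential $V$.

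**Lemma 10.** *Fix a smooth schedule, a smooth $V\ge0$, a regular start at time $s\le t_*$, an open set $S$ and $\varepsilon>0$. There is $\eta>0$ such that every smooth $\tilde V\ge0$ with $\int_{\{\tilde V\ne V\}}e^{\beta_{t_*}\tilde V}dx\le\eta$ satisfies*
$$P^{\tilde V}(X_{t_*}\in S)\ge P^V(X_{t_*}\in S)-\varepsilon .$$

*Proof.* Choose a ball $Q$, with exit time $\tau$, and $\varphi\in C_c^\infty(S\cap Q)$ with $0\le\varphi\le1$, such that
$$E^V[\varphi(X_{t_*});t_*<\tau]\ge P^V(X_{t_*}\in S)-\varepsilon/2 .$$
Let $h$ and $\tilde h$ solve the backward Dirichlet problems in $Q$ for $V$ and $\tilde V$, with terminal value $\varphi$. Then $\nabla h$ and $\partial_th$ are bounded, and $z=\tilde h-h$ satisfies $|z|\le1$.

Put $\varrho=e^{-\beta_tV}$ and $\tilde\varrho=e^{-\beta_t\tilde V}$. Integration by parts and Young's inequality give
$$\int_Q z\,\partial_tz\,\tilde\varrho=\int_Q|\nabla z|^2\tilde\varrho+\int_Q(\tilde\varrho-\varrho)(\nabla z\cdot\nabla h-z\,\partial_th)\ge-C\int_{\{\tilde V\neq V\}}\frac{dx}{\tilde\varrho}\ge-C\eta .$$
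Also $\partial_t\tilde\varrho\ge-C\tilde\varrho-C\mathbf 1_{\tilde V\ne V}$ on $Q$. These constants do not depend on $\tilde V$.

Since $z(t_*)=0$, Gronwall's inequality gives $\int_Qz(s)^2\tilde\varrho\le C\eta$. The set $\{\tilde V\ne V\}$ has measure at most $\eta$, and $\tilde\varrho\geq1/C$ on the rest of $Q$. Hence $\int_Qz(s)^2dx\le C\eta$. As the initial density is bounded, the lemma follows. ∎

**The base potential.** Let $a=cd/2$. Let $U_0$ be smooth, radial and nondecreasing in $r=|x|$, with $U_0(0)=0$ and
$$U_0=a\log\log r+4a(\log r)^{-1/4}+R\qquad\text{for large }r .$$
Put
$$r_k=e^{k^2},\qquad t_k=e^{2k^2+2k},\qquad\delta_k=\tfrac12k^{-1/2},\qquad\varepsilon_k=4e^{-\sqrt k/2}.$$
For large $k$, $r\ge r_k$ and $t\le t_{k+1}$,
$$\beta_t\,rU_0'(r)\le d\big(1+O(1/k)\big)\big(1-k^{-1/2}\big)\le d-\delta_k. \tag{20}$$

**One wall.** Fix an even $\chi\in C_c^\infty(-1,1)$, equal to $1$ on $[-\frac12,\frac12]$ and nonincreasing on $[0,1]$. Choose $b_k$ with $\beta_{t_k}<b_k<b_+:=\beta_{t_k+1}$, and let
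$$\omega_k(r)=H\chi\big(e^{b_kH}(r-r_k)\big).$$
As $H\to\infty$,
$$J_k:=\int_{\{\omega_k\ne0\}}e^{\beta_{t_k}(U_0+\omega_k)}dx\to0 .$$

Suppose a potential equals $U_0+\omega_k$ on $\{|x|\ge r_k\}$. We claim that for large $k$, and then large $H$,
$$P_{t_k,x}\big(|X_{t_{k+1}}|>2r_{k+1}\big)\ge1-\varepsilon_k\qquad\text{whenever }|x|>2r_k. \tag{21}$$

By (20), on $\{r\geq r_k\}$ the radial drift is at least $-1-\beta_t\omega_k'\ge-1$. So the process reaches radius $r_k+2$ before time $t_k+1$ with probability at most $\varepsilon_k/4$.

Next let $\zeta\geq0$ be a smooth cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$g(r)=\int_r^\infty\zeta(y-r_k)\,e^{y-r_k+b_+\omega_k(y)}dy .$$
For $t_k+1\le t\le t_{k+1}$ and $r\ge r_k$, since $g'\le0$,
$$L_{\beta_t}g\le g''-(1+b_+\omega_k')g'\le C .$$
Moreover $g=0$ beyond $r_k+2$, and $g(r_k)\ge\frac12e^{(b_+-b_k)H}$. By optional stopping, a process that is beyond $r_k+2$ at time $t_k+1$ reaches $r_k$ before $t_{k+1}$ with probability at most $Ct_{k+1}/g(r_k)$. This is at most $\varepsilon_k/4$ for large $H$.

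Until $r_k$ is reached, (20) shows that $|X_t|^2$ has drift at least $2\delta_k$. By the comparison theorem [RY, Theorem IX.3.7], it dominates the squared Bessel process
$$dZ=2\sqrt{2Z}\,d\tilde B+2\delta_k\,dt,\qquad Z_{t_k}=0,$$
driven by the radial part $\tilde B$ of the noise. The variable $Z_{t_{k+1}}/(4(t_{k+1}-t_k))$ has the Gamma law of shape $\delta_k/2$. So
$$P(Z_{t_{k+1}}\le4r_{k+1}^2)\le2\Big(\frac{r_{k+1}^2}{t_{k+1}-t_k}\Big)^{\delta_k/2}\le2e^{-k\delta_k}=\varepsilon_k/2 .$$
This proves (21).

**The construction.** Take $k_0$ large, with $\sum_{k\ge k_0}\varepsilon_k\le1/8$. Use a regular start at time $t_{k_0}$ supported in $\{|x|>2r_{k_0}\}$. Write $p_k(V)=P^V(|X_{t_k}|>2r_k)$, and put $V_{k_0}=U_0$.

Given $V_k$, let $\eta_k$ be supplied by Lemma 10 for $V_k$, the time $t_k$, the set $\{|x|>2r_k\}$ and $\varepsilon_k$. Choose the height of $\omega_k$ so large that (21) holds and $J_k\le2^{-k}\min_{k_0\le j\le k}\eta_j$. Then
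$$p_{k+1}(V_k+\omega_k)\ge p_k(V_k)-2\varepsilon_k .$$

Now drill a hole in the wall; this uses $d\ge2$. Let $\vartheta_k:S^{d-1}\to[0,1]$ be a smooth nondecreasing function of the angle to $e_1$, zero at $e_1$ and equal to $1$ outside a small cap. Put
$$V_{k+1}=V_k+\omega_k(|x|)\,\vartheta_k(x/|x|).$$
If the cap is small enough, Lemma 10 for $V_k+\omega_k$ at time $t_{k+1}$ gives $p_{k+1}(V_{k+1})\ge p_k(V_k)-3\varepsilon_k$.

Let $U=\lim V_k$. It is smooth, $U\ge U_0$ and $U(0)=0$. From any point we can move along its sphere to the ray $\mathbb R_+e_1$, and then along this ray to the origin, without increasing $U$.

Finally,
$$\int_{\{U\ne V_k\}}e^{\beta_{t_k}U}dx\le\sum_{j\ge k}J_j\le\eta_k .$$
Hence $p_k(U)\ge1-4\sum_j\varepsilon_j\ge1/2$ for every $k$, and the path is unbounded with probability at least $1/2$. By Proposition 7, $U_\infty=\infty$ almost surely on this event. This is a tail event, so it has positive probability from every starting point. ∎
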